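# Which symmetries allow a Poisson process to be thinned or thickened?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a deterministic, equivariant rule can delete or add points of a Poisson process so that the result is again Poisson. On a Riemannian manifold with a cocompact group of isometries, points can be added if and only if the Laplacian has a spectral gap. In particular, equivariant thickening is possible in hyperbolic space, although it is impossible in Euclidean space. For deletion we find the exact set of admissible intensities for every isometry group of every complete connected manifold, and for every totally ergodic action of any group. Only four sets occur. This answers the questions of Angel, Holroyd and Soo about the circle and the sphere.

## 1. Introduction

Let $(X,m)$ be a standard Borel space with a nonzero, nonatomic, σ-finite measure, and let a group $G$ act by measure-preserving Borel bijections. Let $\Pi$ be a Poisson process of intensity $\lambda m$. Suppose $f$ is measurable and $f(\Pi)$ is Poisson of intensity $\mu m$, where $\lambda,\mu>0$. We call $f$

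- a *thinning* if $\mu<\lambda$ and $f(\Pi)\subset\Pi$;
- a *splitting* if it is a thinning and $\Pi\setminus f(\Pi)$ is also Poisson;
- a *thickening* if $\mu>\lambda$ and $f(\Pi)\supset\Pi$.

It is *equivariant* if $f(g\Pi)=gf(\Pi)$ almost surely for each $g\in G$. The maps we construct on manifolds commute with $G$ on an invariant set of full measure, so they can be made equivariant everywhere.

### Previous results

Ball [2] constructed translation-equivariant thinnings on $\mathbb R$. Holroyd, Lyons and Soo [7] constructed isometry-equivariant splittings on $\mathbb R^d$. Wilkens [18] carried the theory to compactly generated groups; see the account in [11]. Equivariant thinning is impossible for measure-preserving affine groups larger than the isometry group (Evans [4]). It is also impossible for conservative ergodic transformations of an infinite measure space, and whenever $G$ acts ergodically on the pairs $(x,\Pi)$ (Meyerovitch [12]).

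Angel, Holroyd and Soo [1] solved the case $m(X)=1$ without symmetry. Put
$$p_n=e^{-\lambda}\frac{\lambda^n}{n!},\qquad q_n=e^{-\mu}\frac{\mu^n}{n!},\qquad k=\Big\lfloor\frac{\lambda-\mu}{\log(\lambda/\mu)}\Big\rfloor ,$$
so that $p_n\le q_n$ exactly when $n\le k$. Their theorem says that a thinning exists if and only if $(\lambda,\mu)$ lies in
$$\mathcal R=\Big\{\lambda>\mu:\ \sum_{n\le k+1}p_n\le\sum_{n\le k}q_n\Big\}.$$
They obtained the same region for the circle with rotations. They asked for the region on the circle with all isometries (Question 1) and on the sphere (Question 2). They also asked for which actions equivariance costs nothing (Question 3), and when a splitting exists in finite volume (Question 4).

Thickening is impossible in finite volume [1]. Gurel-Gurevich and Peled [5] proved that thickenings of $\mathbb R^d$ exist, but that none commutes with a cocompact group of translations. For two-symbol Bernoulli shifts over free groups, Soo and Wilkens [17] found monotone factors that increase entropy. I know of no earlier Poisson thickening that is equivariant under a transitive or cocompact group of isometries.

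### New results

A *manifold* $M$ is always connected, complete, Riemannian and of positive dimension, and it carries its volume measure. Write $\gamma(M)$ for the bottom of the $L^2$ spectrum of its Laplacian.

**Theorem A (thickening).** *Let $G$ be a closed group of isometries of $M$ with compact quotient. The following are equivalent.*

1. *A $G$-equivariant thickening exists for some $\lambda<\mu$.*
2. *An $\mathrm{Iso}(M)$-equivariant thickening exists for all $\lambda<\mu$.*
3. *$\gamma(M)>0$.*

By Saloff-Coste and Woess [16], $\gamma(M)=0$ if and only if $G$ is amenable and unimodular. So on a regular cover of a compact manifold, a thickening that commutes with the deck group exists exactly when that group is nonamenable.

Call $(M,G)$ *pair-symmetric* if any two points of $M$ are interchanged by some element of the closure of $G$ in $\mathrm{Iso}(M)$. Define
$$\mathcal R_{\rm sym}=\Big\{(\lambda,\mu)\in\mathcal R:\ p_0+\sum_{k<n\le2}p_n\le q_0\Big\}.$$
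This is strictly smaller than $\mathcal R$: for example, it omits $(1,0.2)$.

**Theorem B (thinning on manifolds).** *Let $G$ be any group of isometries of $M$.*

1. *If $M$ has infinite volume, an equivariant splitting exists for all $\lambda>\mu$.*
2. *If $M$ has volume one, the set of $(\lambda,\mu)$ admitting an equivariant thinning is $\mathcal R_{\rm sym}$ if $(M,G)$ is pair-symmetric, and is $\mathcal R$ otherwise.*

The circle and flat tori with all isometries are pair-symmetric. So are the spheres $S^d$, $d\ge2$, with rotations or with all isometries. This answers Questions 1 and 2 of [1].

The next theorem assumes no geometry. Call an action *totally ergodic* if it permutes the parts of no nontrivial finite or countable measurable partition, modulo null sets. Every ergodic measurable action of a connected Lie group has this property. A *Riemannian factor* is a measure-preserving equivariant map from $X$ to a manifold on which $G$ acts by isometries.

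**Theorem C (thinning for arbitrary groups).** *Let the action be totally ergodic, with $m(X)\in\{1,\infty\}$. If it has no Riemannian factor, then it has no equivariant thinning. If it has one, the set of $(\lambda,\mu)$ admitting an equivariant thinning is*

- *$\{\lambda>\mu\}$ if $m(X)=\infty$, and then splittings exist as well;*
- *$\mathcal R_{\rm sym}$ if $m(X)=1$ and every Riemannian factor is pair-symmetric;*
- *$\mathcal R$ otherwise.*

Theorems B and C answer Question 3 for isometric actions on manifolds and for totally ergodic actions. On Question 4 we prove only that splittings exist in every sufficiently large finite volume (Proposition 2). The exact region is not determined here.

Theorem B(1) follows the strategy of [7]. The main new results are Theorems A, B(2) and C.

### Standard facts

For a nonempty closed set $A\subset M$ and $r>0$, the level set $\{d(\cdot,A)=r\}$ is null. Hence all distances between points of $\Pi$ are almost surely distinct. Orbits of an intransitive compact group of isometries are null.

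The group $\mathrm{Iso}(M)$ is a Lie group acting properly. It is compact if $M$ has finite volume. If it is noncompact, every bounded set has infinitely many isometric copies that are as far apart as we wish.

We use the Mecke formula [9]: for $\Psi\ge0$,
$$\mathbb E\sum_{\eta\subset\Pi\text{ finite}}\Psi(\eta,\Pi\setminus\eta)=\sum_{n\ge0}\frac{\lambda^n}{n!}\int\mathbb E\,\Psi(\{y_1,\dots,y_n\},\Pi)\,dm^n(y).\tag{1}$$

## 2. Finite volume

### 2.1 Removing randomization

Let $M$ have volume one and let $H$ be a compact group of isometries. The *$I$-marginal* of a function on $M^n$ is obtained by integrating out the coordinates not in $I\subset[n]$. The next lemma is an equivariant form of a classical extreme-point argument [6, 10].

**Lemma 1.** *Let $n\ge2$. Let $\kappa_I$, for $I\subsetneq[n]$, be nonnegative $H$-invariant functions on $M^n$ whose sum is an indicator function. Then there are $H$-invariant indicator functions $\kappa'_I$, with the same sum a.e., such that $\kappa'_I$ and $\kappa_I$ have the same $I$-marginal. If $\kappa_\varnothing=0$, they can be chosen to have the same $I^c$-marginal too.*

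*Proof.* The nonnegative invariant families with the required sum and marginals form a nonempty, convex, weak\* compact set. Let $(\kappa'_I)$ be an extreme point. Averaging over $H$ gives exactly invariant versions. Suppose they are not a.e. indicators. Then for some $I\ne J$ and $\varepsilon>0$, the invariant set $E=\{\kappa'_I\ge\varepsilon,\ \kappa'_J\ge\varepsilon\}$ has positive measure.

Since $I$ and $J$ are proper subsets, some pair of indices is contained in neither. If $\kappa_\varnothing=0$, then $I$ and $J$ are nonempty, and we can choose a pair separated by both. Indeed, take $i,j$ separated by $I$. If $J$ does not separate them, it separates some $l$ from both, and $I$ separates $l$ from one of them.

Write $x,y$ for the chosen coordinates and $z$ for the others. It suffices to find an invariant $h\ne0$, vanishing off $E$, with $|h|\le1$ and
$$\int h\,dx=\int h\,dy=0.$$
Adding $\pm\varepsilon h$ to $\kappa'_I$ and $\mp\varepsilon h$ to $\kappa'_J$ then contradicts extremality.

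If $n=2$ and $H$ is transitive, cut $E$ into two halves of equal measure according to the value of $d(x,y)$, and let $h=\pm1$ on the halves. Its marginals are invariant, hence constant, hence zero.

In the other cases put $a(x)=\arctan d(x,z_1)$ if $n\ge3$, and $a(x)=\arctan d(x,Ho)$ for a fixed point $o$ if $n=2$. The level sets of $a$ are null. Let
$$\Xi=1_E(x,y,z)\,1_E(x',y,z)\,1_E(x,y',z)\,1_E(x',y',z),$$
$$h(x,y,z)=\iint\Xi\ \operatorname{sgn}\big(a(x)-a(x')\big)\operatorname{sgn}\big(a(y)-a(y')\big)\,dx'dy'.$$
This function is invariant, and its two integrals vanish by antisymmetry. Two applications of Cauchy–Schwarz give $\int\Xi>0$. Therefore
$$\int h\,a(x)a(y)=\tfrac14\int\Xi\,|a(x)-a(x')|\,|a(y)-a(y')|>0,$$
and $h\neq0$. ∎

### 2.2 Proof of Theorem B(2)

We use two facts proved in [1, §§2, 4].

- For any thinning and any $n>k$, we have $\mathbb P(|\Pi|=|f(\Pi)|=n)=0$.
- If $(\lambda,\mu)\in\mathcal R$, Poisson variables $N,N'$ of means $\lambda,\mu$ can be coupled so that $N'=N$ when $N\le k$, and $N'<N$ when $N>k$.

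Let $H$ be the closure of $G$. It is compact.

*Necessity.* Membership in $\mathcal R$ is necessary by [1]. The function $1\{x\in f(\{x,y\})\}$ is $G$-invariant, so by continuity it is $H$-invariant in $L^1(M^2)$. In the pair-symmetric case it is therefore symmetric, and $f$ almost never keeps exactly one of two points. By the first fact, $f$ deletes every point when $k<|\Pi|\le2$. This gives the inequality defining $\mathcal R_{\rm sym}$.

*Ordering the points.* For $n\ge3$, almost every $n$-set can be ordered invariantly: compare the sorted lists of distances from each point to the others.

The same is true for $n=2$ unless $(M,G)$ is pair-symmetric. To see this, let $H\times\mathbb Z/2$ act on $M^2$, with $\mathbb Z/2$ exchanging the coordinates. By the principal orbit theorem [3], all stabilizers outside a closed null set are conjugate. So either almost every pair is interchanged by an element of $H$, or almost none is. In the first case every pair is, by compactness. In the second, order $x$ and $y$ by comparing the orbits of $(x,y)$ and $(y,x)$ in a Borel linear order on $M^2/H$.

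*Sufficiency.* Take the coupling above. In the pair-symmetric case we first remove its mass $w$ at $(2,1)$. If $w>0$, then $k\le1$ and
$$\mathbb P(N\ge3,\ N'=0)=q_0-p_0-\sum_{k<n\le2}p_n+w\ \ge\ w.$$
Move mass $w$ from $(2,1)$ to $(2,0)$, and a total mass $w$ from points $(n,0)$ with $n\geq3$ to the corresponding points $(n,1)$. The marginals are unchanged.

Given $|\Pi|=n$, draw $j$ from the law of $N'$ given $N=n$, and keep a uniform $j$-subset. This randomized rule produces a Poisson process of intensity $\mu$. For each $n$ at which the rule is not already deterministic, the kept subset is proper and the points have an invariant order. Let $\kappa_I$ be the probability of keeping the points indexed by $I$, multiplied by the indicator of the correctly ordered tuples. The contribution of $n$-sets to the output law depends only on the $I$-marginals of the $\kappa_I$. Lemma 1 makes the rule deterministic. ∎

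### 2.3 Splitting a finite volume

**Proposition 2.** *For $\lambda>\mu$ there is $V_0$ such that a splitting exists, with no equivariance required, whenever $V_0\le m(X)<\infty$.*

*Proof.* Put $V=m(X)$, $a=\mu V$ and $b=(\lambda-\mu)V$. In this proof $r_n,s_n,p_n$ are the Poisson probabilities with means $a,b,a+b$. Call the two parts red and blue.

*Step 1: the counts.* As in [7], we perturb the array $\pi(i,j)=r_is_j$. Adding to its generating function a multiple of
$$\Delta=(1-x)(1-y)(x-y)=x-y-x^2+y^2+x^2y-xy^2$$
preserves the laws of $i$, $j$ and $i+j$. Add
$$\sum_{i\ge\lceil a\rceil}t_ix^i\Delta,\qquad t_i=s_0\sum_{l\ge i+2}r_l.$$
This makes $\pi(n,0)=0$ for $n\ge\lceil a\rceil+2$. The only other subtractions are $t_i$ from $(i,1)$ and from $(i+1,2)$. The ratio $\sum_{l\ge i}r_l/r_i$ decreases in $i$ and is $O(\sqrt a)$ at $i=\lceil a\rceil$. Hence $t_i\le\min(r_is_1,\,r_{i+1}s_2)$ for large $V$, and the array stays nonnegative.

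Perform the symmetric operation along the other axis; for large $V$ it affects different entries. Finally add $r_0s_1\Delta$, which also preserves nonnegativity for large $V$. Now $\pi(0,1)=0$ and $\pi(1,0)=p_1$.

If $\pi(n,0)>0$, then $n\le a+2$, and so
$$r_n/p_n\ge e^b(1+b/a)^{-a-2}\ge3$$
for large $V$. Similarly, $\pi(0,n)>0$ implies $s_n\ge3p_n$.

*Step 2: the positions.* Identify the normalized space with $(\mathbb R/\mathbb Z)^{\mathbb N}$. For an $n$-set $\omega$ with $n\ge2$, let $\sigma(\omega)\in[0,1)$ be the sum modulo one of the $n$-th coordinates of its points. Put $\theta_n=\pi(n,0)/p_n$ and $\theta'_n=\pi(0,n)/p_n$. Call $\omega$ *red* if $\sigma(\omega)<\theta_n$, *blue* if $\sigma(\omega)\ge1-\theta'_n$, and *mixed* otherwise. All singletons are red. Define
$$\varphi(\omega)=\frac{p_n(1\{\omega\text{ red}\}-\theta_n)}{r_n-\pi(n,0)},\qquad\psi(\omega)=\frac{p_n(1\{\omega\text{ blue}\}-\theta'_n)}{s_n-\pi(0,n)},$$
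with $\varphi=\psi=0$ on singletons. On $n$-sets, each function has oscillation at most $1/2$ and integrates to zero in any one point. Let $\chi$ be the density of a uniform $n$-set conditioned to be mixed.

Draw $(|R|,|B|)=(i,j)$ from $\pi$. If $j=0$, let $R$ be a uniform red $i$-set, and proceed symmetrically if $i=0$. If $i,j\ge1$, give $(R,B)$ the density
$$\chi(R\cup B)\Big(1+\operatorname{avg}\big[\varphi(R')-\varphi(R)+\psi(B')-\psi(B)\big]\Big),$$
where the average is over the $ij$ pairs $(R',B')$ obtained by exchanging a point of $R$ with a point of $B$. This expression is nonnegative.

The bracket averages to zero over the partitions of a fixed union. So $R\cup B$ has density $\chi$ in this case, and overall it is Poisson.

Now integrate over $B$. The factor $\chi$ uses coordinate $i+j$, while the other factor uses coordinates $i$ and $j$, so they integrate separately. The result is $1-\varphi(R)$. The total density of $R$ on $n$-sets, for $n\ge1$, is therefore
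$$p_n1\{R\text{ red}\}+(r_n-\pi(n,0))(1-\varphi(R))=r_n.$$
Thus $R$ is Poisson, and likewise $B$.

Given the union, the colouring is random only on mixed sets, where both colours always occur. Identify the space with a circle and apply the second part of Lemma 1, with $H$ trivial, to the increasingly ordered mixed tuples. ∎

## 3. Cells and blocks

In this section $\mathrm{Iso}(M)$ is noncompact, except where stated. We select regions equivariantly without learning anything about the points inside them. They play the role of the globes of [7].

### 3.1 The construction

For a pair $\alpha=\{x,x'\}$, let $D(\alpha)=B(x,6r)\cap B(x',6r)$. Call $\alpha$ *admissible* if
$$10r<d(x,x')<11r,\qquad\operatorname{diam}D(\alpha)<10r,\qquad\operatorname{vol}D(\alpha)>2v.$$
In Euclidean space, the first condition implies that $D(\alpha)$ has diameter less than $7r$ and contains a ball of radius $r/2$. Since $M$ is almost Euclidean near any point, we can fix $r$, and then $v$, so small that the admissible pairs have positive measure.

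An admissible pair $\alpha$ in a configuration $\omega$ is an *anchor* if

(a) all points of $\omega$ within $20r$ of $\alpha$ lie in $\alpha\cup D(\alpha)$;

(b) no other admissible pair of $\omega$ comes within $100r$ of $\alpha$.

Let $U$ be the union of the disjoint sets $D(\alpha)$ over the anchors.

**Lemma 3.** *The anchors of $\Pi$ are determined by $\Pi\setminus U$. Given $\Pi\setminus U$, the process $\Pi\cap U$ is Poisson of intensity $\lambda$ on $U$.*

*Proof.* Change a configuration arbitrarily inside $U$. Neither before nor after the change can a point of $D(\alpha)$ belong to an admissible pair. Its partner would be within $17r$ of $\alpha$, hence in $\alpha\cup D(\alpha)$, hence at distance less than $10r$. So the admissible pairs and condition (b) are unchanged. If a pair satisfies (b), its $20r$-neighbourhood meets $D(\alpha)$ for no other anchor $\alpha$, so condition (a) is unchanged for it. Thus the anchors are unchanged.

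For a bounded set $W$, let $U_W$ be the union of $D(\alpha)$ over the anchors $\alpha\subset W$. Let $\eta$ be finite and disjoint from $\omega$. By the previous paragraph,
$$\eta=(\omega\cup\eta)\cap U_W(\omega\cup\eta)\iff\omega\cap U_W(\omega)=\varnothing\ \text{ and }\ \eta\subset U_W(\omega).$$
Formula (1) now gives
$$\mathbb E\,\Psi(\Pi\cap U_W,\Pi\setminus U_W)=\mathbb E\Big[1\{\Pi\cap U_W=\varnothing\}\sum_n\frac{\lambda^n}{n!}\int_{U_W^n}\Psi(\{y_1,\dots,y_n\},\Pi)\,dy\Big].$$
So $\Pi\cap U_W$ is Poisson on $U_W$ given $\Pi\setminus U_W$. The same holds given $\Pi\setminus U$, which is a function of $\Pi\setminus U_W$ and determines $U_W$. Let $W$ increase to $M$. ∎

The map
$$t_\alpha(y)=\operatorname{vol}\{y'\in D(\alpha):d(y',\alpha)\le d(y,\alpha)\}$$
carries volume on $D(\alpha)$ to Lebesgue measure on an interval. Call an anchor $\alpha$ a *site* if exactly one point $z_\alpha\in\Pi\cap D(\alpha)$ has $t_\alpha<v$. Its *cell* is $C_\alpha=\{v\le t_\alpha<2v\}$, of volume $v$.

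Given $\Pi\setminus U$ and the set of sites, the numbers $t_\alpha(z_\alpha)/v$ are independent and uniform. Decode each into three independent variables: a *level*, equal to $i\ge1$ with probability $2^{-i}$; a uniform *priority*; and a uniform *seed*.

Given integers $K_i\ge1$ and radii $R_i$, join two level-$i$ sites if their distance is less than $R_i$. A *level-$i$ block* $\beta$ is a component with exactly $K_i$ sites. Its *head* is its site of highest priority, and its *region* $C_\beta$ is the union of its cells. Everything defined so far is equivariant.

**(P1)** Fix a set of levels, and condition on the points of $\Pi$ outside the regions of the blocks of those levels. This determines all sites, their decoded variables, and all blocks. The restrictions of $\Pi$ to those regions are then independent Poisson processes. This follows from Lemma 3.

**(P2)** Whether a point lies in the cell of a level-$i$ head depends only on $\Pi$ within a bounded distance $\rho_i$ of it. Given $K_i$, we can choose $R_i$ so that there are almost surely infinitely many level-$i$ blocks.

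For the last claim, take a bounded set that contains $\alpha\cup D(\alpha)$ for a positive measure of admissible pairs. Take $K_i$ copies of it more than $100r$ apart, and let $R_i$ exceed the diameter of their union. With positive probability, a large ball around this union contains only one admissible pair in each copy, together with one point making that pair a level-$i$ site. This creates a block. Infinitely many disjoint copies of the ball give independent trials. We always choose $R_i$ in this way.

### 3.2 Proof of Theorem B(1)

First note that thinnings and splittings lift through a measure-preserving map $\pi$ to a nonatomic space: colour $x$ as $\pi(x)$ is coloured. Indeed, given $\pi(\Pi)$, the points of $\Pi$ are independent samples from the fibre measures, so the lifted colour classes are Poisson.

If $H=\mathrm{Iso}(M)$ is compact, the invariant function $d(\cdot,Ho)$ carries volume to a nonatomic, locally finite, infinite measure on $[0,\infty)$. Cut the half-line into intervals of measure $V_0$, apply Proposition 2 on each, and lift.

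Otherwise use the level-1 blocks, with $K_1v\ge V_0$, and condition on the points outside their regions. Concatenate the coordinates $t_\alpha$ in order of priority and apply a fixed measure isomorphism. This gives invariantly defined measure-preserving maps
$$(\tau,\sigma):C_\beta\to[0,K_1v)\times\mathbb R/\mathbb Z .$$
Colour $\Pi\cap C_\beta$ by applying Proposition 2 to the $\tau$-values. Infinitely many blocks receive both colours. For each such block, put
$$\xi_\beta=\sum_{y\in\Pi\cap C_\beta}\sigma(y)\in\mathbb R/\mathbb Z,$$
and decode $\xi_\beta$ into a sequence of independent coins, each red with probability $\mu/\lambda$.

Let $z_\beta$ be the point $z_\alpha$ of the head of $\beta$. Each point of $\Pi$ outside the regions chooses the two-coloured block with the nearest $z_\beta$. If it is the $j$-th closest outside point to $z_\beta$, it takes the colour of the $j$-th coin.

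Condition further on all $\tau$-values and on the red points in the regions. The $\xi_\beta$ remain independent and uniform, because each sum includes a blue point. So the outside points are thinned independently of each other and of the red points in the regions. The latter are Poisson of intensity $\mu$ on those regions. Hence the red set has the law of an independent thinning of $\Pi$. The same argument applies to blue. ∎

## 4. A spectral gap gives a thickening

We prove (3)⇒(2) in Theorem A. Since $\gamma(M)>0$, the manifold is noncompact, and so is its cocompact isometry group. Put $\delta=\mu-\lambda$.

Each block will supply one fair bit that is independent of its own thickened configuration. Placing new points requires infinitely many bits per block. We obtain these from the bits of the next level by adding them modulo two along the edges of a forest.

Adding bits along a tree is the idea of Ornstein and Weiss [14]. Correcting parity bits through an infinite hierarchy is the idea of Gurel-Gurevich and Peled [5]. The path count in the next lemma is in the spirit of [15].

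### 4.1 The forest

**Lemma 4.** *For any choice of $(K_i)$, there is an equivariant forest on the sites, determined by the points outside the cells, with the following property. Each edge has one owner, which is a site. For every $i\ge1$, every site owns an infinite ordered sequence of edges whose two ends are level-$i$ heads.*

*Proof.* Let $P_t$ be the heat semigroup and $h_t$ its kernel. Then $\|P_t\|_{2\to2}=e^{-\gamma t}$. Also $P_t1=1$, since $M$ has bounded curvature. Fix $s$ with $e^{-\gamma s}\le1/4$. For sites $\alpha,\alpha'$ and $j\ge1$, put
$$Q_j(\alpha,\alpha')=v^{-1}\langle1_{C_\alpha},P_{js}1_{C_{\alpha'}}\rangle.$$
The cells are disjoint and have volume $v$. So $Q_j$ is symmetric and substochastic, with $\ell^2$ operator norm at most $4^{-j}$.

Condition on $\Pi\setminus U$, the sites, the levels and the priorities. For each $j$, site $\alpha$ uses its seed to draw two independent samples from $Q_j(\alpha,\cdot)$, the missing mass meaning failure. To do this equivariantly, list the sites by their distance from $\alpha$. If both samples succeed, join them by an edge $e_{\alpha,j}$ owned by $\alpha$. These edges are conditionally independent.

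The expected number of edges between two distinct sites is the corresponding entry of $W=2\sum_jQ_j^2$, and $\|W\|\le2/15$. Let $q=Q_j(\alpha,\cdot)$, so that $\|q\|_2\le4^{-j}$. A union bound over paths of distinct edges gives
$$\mathbb P(e_{\alpha,j}\text{ is a loop or lies on a cycle})\le\sum_{\ell\ge0}\langle q,W^\ell q\rangle\le2\cdot16^{-j}.$$
Here two parallel edges count as a cycle. Delete all loops and all edges on cycles. A forest remains, and by Borel–Cantelli each site loses only finitely many of the edges it owns.

It remains to show that, before deletion, each site owns infinitely many edges between level-$i$ heads. Let $A$ be the union of the cells of these heads, and let $\theta(y)=\mathbb P(y\in A)$, without conditioning. The function $P_s\theta$ is continuous, positive and invariant. By cocompactness it is at least some $c>0$. Hence $\mathbb E\,P_{js}1_A(x)\ge c$ for all $j$ and $x$.

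By (P2) and the uniform bound on volumes of balls,
$$\operatorname{Var}P_{js}1_A(x)\le\iint_{d(y,y')\le2\rho_i}h_{js}(x,y)h_{js}(x,y')\,dy\,dy'\le C\|h_{js}(x,\cdot)\|_2^2\le C'16^{-j}.$$
So almost surely $\liminf_jP_{js}1_A(x)\ge c$ for a.e. $x$. By Fatou's lemma, almost surely every site satisfies
$$\liminf_j\ v^{-1}\int_{C_\alpha}P_{js}1_A\ \ge\ c.$$
Under the earlier conditioning, the events that $e_{\alpha,j}$ has both ends at level-$i$ heads are independent, and their probabilities have lower limit at least $c^2$. Infinitely many occur. ∎

If the vertices of a forest carry independent fair bits, then the sums modulo two along its edges are independent fair bits. This follows by removing leaves from any finite set of edges.

### 4.2 What a block does

Condition from now on on the points outside the regions of all blocks, as in (P1). Divide the complement of these regions among the sites, according to the nearest $z_\alpha$, breaking ties by priority. Regard the part given to $\alpha$ as the region of a *level-0 block* with head $\alpha$.

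A *stream* is an element $u\in\{0,1\}^{\mathbb N}$. A random stream is *fair* if its bits are independent and fair. We need an equivariant rule that turns a fair stream into a Poisson process $A_\beta(u)$ of intensity $\delta$ on $C_\beta$.

Let $\alpha$ be the head of $\beta$. Apply $\exp_{z_\alpha}^{-1}$ to the nearest $\dim M$ other points $z_{\alpha'}$. By (1), these points almost surely avoid the cut locus and give an ordered basis of the tangent space. Normal coordinates in this basis form an invariantly defined chart on almost all of $M$. Push the volume on $C_\beta$ into this chart, sample there by a fixed Borel rule depending on the measure and the stream, and pull back.

At level $i\ge1$ we use separate parts of the stream to generate three things: the number $T$ of new points, their independent uniform positions, and a spare uniform variable. The rules for $T$ and for the spare variable depend only on $i$.

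Let $N=|\Pi\cap C_\beta|$, and suppose that $u$ is fair and independent of $\Pi\cap C_\beta$. Then
$$Y_\beta=(\Pi\cap C_\beta)\cup A_\beta(u)$$
is Poisson of intensity $\mu$. Given $N+T=n$, the variable $N$ is binomial, and it is even with probability $\frac12(1+(1-2\lambda/\mu)^n)$. Use the spare variable to flip the likelier parity with just the probability that makes it fair. This defines a bit $c_i(N,u)$ with two properties.

- It is fair and independent of $Y_\beta$. Indeed, given $N$, $T$ and the spare variable, $Y_\beta$ consists of $N+T$ independent uniform points.
- It differs from $N\bmod2$ with probability
$$\varepsilon(K_i)=\tfrac12\,\mathbb E\,|1-2\lambda/\mu|^{N+T},$$
which tends to zero as $K_i\to\infty$.

Suppose the blocks of level $i+1$ carry bits, placed at their heads. The *forest stream* of a level-$i$ block is the sequence of sums modulo two along the edges that are owned by its head and join level-$(i+1)$ heads. Each bit of this stream depends on just two bits of level $i+1$, however large $K_{i+1}$ is.

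### 4.3 Randomized schemes

In *scheme $n$*, for $n\ge1$, all blocks of level at least $n$ receive independent fair streams from an external source. Different schemes use independent sources. The blocks of levels $n-1,\dots,0$, in turn, receive their forest streams. Each block $\beta$, with stream $u^n_\beta$, adds the points $A_\beta(u^n_\beta)$. If its level is $i\ge1$, it also computes the bit $b^n_\beta=c_i(N_\beta,u_\beta^n)$.

We claim that for $1\le i\le n$ the following objects are all independent:

- the configurations $Y_\beta$ at levels at least $i$, which are Poisson of intensity $\mu$;
- the bits at level $i$, which are fair;
- the configurations $\Pi\cap C_\beta$ at levels $1,\dots,i-1$.

For $i=n$ this follows from (P1) and §4.2. If it holds for $i$, the streams at level $i-1$ are independent and fair, because they use distinct edges of a forest. They are also independent of the first and third families. For $i>1$, §4.2 then gives the claim for $i-1$.

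At $i=1$ we find that the level-0 streams are independent, fair, and independent of all the $Y_\beta$. So the output of every scheme has the same conditional law as the union of $\Pi$ with an independent Poisson process of intensity $\delta$. The argument also shows that, in every scheme, each stream $u^n_\beta$ is fair and independent of $\Pi\cap C_\beta$.

### 4.4 Removing the external source

Let $w_i(t)$ be the supremum of $\mathbb P(c_i(N,u)\ne c_i(N,u'))$ over all couplings in which $N$ is Poisson of mean $\lambda K_iv$, each of $u,u'$ is fair and independent of $N$, and $\mathbb P(u_j\ne u'_j)\le t$ for all $j$.

We can approximate $c_i$, with error probability at most $\eta$, by a function of $N$ and finitely many bits, say $J$ of them. Then $w_i(t)\le2\eta+Jt$. So $w_i(t)\to0$ as $t\to0$. The function $w_i$ is nondecreasing, and it depends on the block sizes only through $K_i$.

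Compare schemes $n$ and $n+1$. In both, the bit of a level-$n$ block equals $N_\beta\bmod2$ except with probability $\varepsilon(K_n)$. Hence the two schemes disagree at a given level-$i$ block with probability at most $\eta_{i,n}$, where
$$\eta_{n,n}=2\varepsilon(K_n),\qquad\eta_{i,n}=w_i(2\eta_{i+1,n})\quad(1\le i<n).$$
We now specify the block sizes. Given $K_1,\dots,K_{n-1}$, choose $K_n$ so large that $\eta_{i,n}\le2^{-n}$ for all $i\le n$. By Borel–Cantelli, each sequence $(b^n_\beta)_n$ is eventually equal to a bit $b_\beta$.

Given all of $\Pi$, the terms of this sequence are independent. By Kolmogorov's zero–one law,
$$b_\beta=\lim_n\mathbb P(b_\beta^n=1\mid\Pi)\quad\text{almost surely.}$$
The right side is a measurable, isometry-invariant function of $(\Pi,\beta)$. Let $u_\beta$ be the forest streams computed from these bits, and set
$$f(\Pi)=\Pi\cup\bigcup_\beta A_\beta(u_\beta).$$
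This map is deterministic and equivariant.

Finally, $u_\beta^n\to u_\beta$ coordinatewise, and all these streams have the same conditional law. By Lusin's theorem, $|A_\beta(u^n_\beta)\cap E|\to|A_\beta(u_\beta)\cap E|$ in probability for every bounded Borel set $E$. So the output counts in finitely many bounded subsets of regions have the same joint conditional law under $f$ as under the schemes. Hence $f(\Pi)$ is Poisson of intensity $\mu$. ∎

## 5. No thickening without a spectral gap

The implication (2)⇒(1) in Theorem A is trivial. We prove (1)⇒(3) by extending the counting argument of [5].

Suppose that $f$ is a $G$-equivariant thickening and $\gamma(M)=0$. By [1], $M$ is noncompact. Put $A=f(\Pi)\setminus\Pi$, which has intensity $\delta=\mu-\lambda$.

Take a maximal 1-separated net in $M$. Choose $c,C>0$ such that all balls of radius $1/2$ have volume at least $c$, and all unit balls have volume at most $C$. By Cheeger's inequality, the Cheeger constant of $M$ is zero. For manifolds of bounded geometry, this implies that the bounded-degree graph of the net is amenable (Kanai [8]). Thus for every $\rho$ there is a finite nonempty subset $F$ of the net with at most $2|F|$ net points within distance $\rho$ of $F$. Necessarily $|F|\to\infty$ as $\rho\to\infty$.

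Fix a ball $B$ such that every unit ball $B(x,1)$ lies in $g_xB$ for some $g_x\in G$. Fix a small $\varepsilon>0$. There is a set $S(\Pi)\subset B$, depending only on $\Pi$ in a bounded neighbourhood of $B$, such that
$$\mathbb E\operatorname{vol}S(\Pi)\le\varepsilon^2,\qquad\mathbb E\,|(A\cap B)\setminus S(\Pi)|\le\varepsilon^2 .$$
To find it, partition $B$ into finitely many pieces of very small volume, take the pieces that $A$ meets, and approximate each of these finitely many events by a local event.

Let $n=|F|$, and put
$$\Lambda=\bigcup_{x\in F}B(x,1),\qquad S_F(\omega)=\bigcup_{x\in F}g_xS(g_x^{-1}\omega).$$
There is a neighbourhood $\Lambda'$ of $F$, of radius independent of $F$, that contains $S_F(\omega)$ and all the points on which it depends. We can choose $F$ with $n$ arbitrarily large and $\operatorname{vol}\Lambda'\le2Cn$.

By equivariance and Markov's inequality, with probability at least $1-2\varepsilon$ both $\operatorname{vol}S_F(\Pi)$ and $|(A\cap\Lambda)\setminus S_F(\Pi)|$ are at most $\varepsilon n$. Also $|A\cap\Lambda|$ is a difference of two Poisson variables, so it is at least $\frac34\delta cn$ with probability tending to one.

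Consequently, with probability at least $1/2$, the Poisson process $Y=f(\Pi)\cap\Lambda'$ has a subset $\eta$ such that
$$\operatorname{vol}S_F(\eta)\le\varepsilon n,\qquad|(Y\setminus\eta)\cap S_F(\eta)|\ge\delta cn/2,$$
namely $\eta=\Pi\cap\Lambda'$. On the other hand, by (1) and the Poisson tail bound, the expected number of such subsets is at most
$$e^{\mu\operatorname{vol}\Lambda'}\ \mathbb P\big(\mathrm{Poisson}(\mu\varepsilon n)\ge\delta cn/2\big)\le e^{2\mu Cn}\Big(\frac{2e\mu\varepsilon}{\delta c}\Big)^{\delta cn/2}.$$
For small $\varepsilon$ this is less than $e^{-n}$, a contradiction. Theorem A is proved. ∎

## 6. Arbitrary actions

We show that a thinning defines an invariant pseudometric, and that this pseudometric produces a manifold. As in [12], the starting point is the event that an inserted point is kept.

**Lemma 5.** *Let $f$ be an equivariant thinning for any action. Define $\Phi:X\to L^1(\text{law of }\Pi)$ by*
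$$\Phi(x)(\omega)=1\{x\in f(\omega\cup\{x\})\}.$$
*Then $\Phi(gx)=g\Phi(x)$ a.e. for each $g$. Put $p=\mu/\lambda$ and $\varepsilon=\frac13\min(p,1-p)$. For every $x_0$, the set $B=\{x:\|\Phi(x)-\Phi(x_0)\|_1<\varepsilon\}$ has finite measure.*

*Proof.* By (1), for a.e. $x$ the configuration $\Pi\cup\{x\}$ almost surely avoids any given null event. This gives equivariance.

Choose an indicator $F_0$, depending only on the points in a set $W$ of finite measure, with $\|\Phi(x_0)-F_0\|_1<\varepsilon$. For $E\subset B\setminus W$ of finite measure, (1) gives
$$\mathbb E\,\Big|\,|f(\Pi)\cap E|-F_0(\Pi)\,|\Pi\cap E|\,\Big|\le\lambda\int_E\|\Phi(x)-F_0\|_1\,dm\le2\varepsilon\lambda\,m(E).$$
If $m(B)=\infty$, divide by $\lambda m(E)$ and let $m(E)\to\infty$. Both counts are Poisson, so the law of large numbers gives $\mathbb E|p-F_0|\le2\varepsilon$. But $|p-F_0|\ge3\varepsilon$ everywhere. ∎

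**Lemma 6.** *Let the action be totally ergodic. Let $\Phi$ be an equivariant measurable map from $X$ to a separable Banach space on which $G$ acts by isometries. Suppose some open ball centred in the support of $\nu=\Phi_*m$ has finite measure. Then for every $\varepsilon>0$ there is a factor $\pi:X\to M$ such that, on a set of full measure,*
$$\pi(x)=\pi(x')\implies\|\Phi(x)-\Phi(x')\|\le\varepsilon.$$
*Either this factor is Riemannian, or $M$ is a point and $m(X)<\infty$.*

*Proof.* Let $Z$ be the support of $\nu$. By ergodicity, the union of the translates of any open ball of $Z$ has full measure, and so is dense. Hence every orbit is dense. It follows that balls of any fixed radius have measure bounded below, and that for some $\rho$ all balls of radius $3\rho$ have finite measure. By packing, closed balls of radius $2\rho$ are totally bounded, hence compact.

Call two points equivalent if they are joined by a chain with steps of length at most $\rho$. The classes are open and form a countable invariant partition, so there is only one. Let $d'$ be the infimum of the lengths of such chains. It is an invariant metric that agrees locally with the original one. After merging consecutive short steps, a chain of length $L$ has at most $2L/\rho+1$ steps. The closed $\rho$-neighbourhood of a compact set is compact. Hence closed $d'$-balls are compact.

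The isometry group of $(Z,d')$ is therefore locally compact and second countable, and it acts properly. Let $H$ be the closure of the image of $G$. Its orbits are closed and dense, so $Z=H/K$ with $K$ compact. The measure $\nu$ is Radon and $H$-invariant.

An open subgroup $L\supset K$ gives a countable invariant partition $H/K\to H/L$, so $L=H$. Let $H^\circ$ be the identity component. In the totally disconnected group $H/H^\circ$, the compact image of $K$ lies in a compact open subgroup. Thus $H/H^\circ$ is compact. By the Gleason–Yamabe theorem [13], $H$ then has arbitrarily small compact normal subgroups $N$ such that $H/N$ is a Lie group.

Put $M=H/NK$. This is a homogeneous space of a Lie group with compact stabilizer, so it has an invariant complete Riemannian metric. It is connected, by total ergodicity. The image of $\nu$ is an invariant Radon measure. Unless $M$ is a point, it equals the volume after rescaling the metric. The fibres of $Z\to M$ are the $N$-orbits. Since $N$ is normal they all have the same diameter, which is at most $\varepsilon$ when $N$ is small. ∎

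**Proof of Theorem C.** All existence statements follow from Theorem B by lifting, as in §3.2. For the converse, let $f$ be an equivariant thinning.

If $m(X)=\infty$, Lemmas 5 and 6 give a Riemannian factor.

Let $m(X)=1$. Then $(\lambda,\mu)\in\mathcal R$ by [1]. Fix $n$ and consider the invariant function
$$T(x_1,\dots,x_n)=1\{x_1\in f(\{x_1,\dots,x_n\})\}.$$
Let $\Phi(x)\in L^1(X^{n-1})^n$, with the sum norm, list the sections obtained by putting $x$ in each of the $n$ coordinates. Apply Lemma 6 to $\Phi$. Taking conditional expectation given $\pi$ in one coordinate changes $T$ by at most $\varepsilon$ in $L^1$. Doing so in every coordinate shows that $T$ is within $n\varepsilon$ of an invariant function pulled back from $M^n$.

Suppose there is no Riemannian factor. Then $M$ is always a point, so $T$ is constant. For each $n\ge1$, the map $f$ therefore either keeps almost every $n$-set whole or deletes almost every $n$-set whole. This forces $q_n\in\{0,p_n\}$, which is false for large $n$.

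Suppose every Riemannian factor is pair-symmetric. For $n=2$, all the approximating functions are symmetric, and hence so is $T$. Thus $f$ almost never keeps exactly one of two points. As in §2.2, this gives $(\lambda,\mu)\in\mathcal R_{\rm sym}$. ∎
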